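\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Double phase eigenvalues]{An elementary approach to double phase eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the four main theorems of Colasuonno and Squassina on double phase eigenvalues, which concern the first eigenpair, the minimax spectrum, its stability in the exponents and its growth. We use no Musielak--Orlicz embedding theorem, Harnack inequality, deformation lemma or $\Gamma$-convergence. The proofs apply to every bounded nonnegative coefficient in the whole subcritical range. Under the original hypotheses they also show that the $m$-th eigenvalue has exact order $m^{1/n}$.
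\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Nonlinear eigenvalues are usually constructed as minimax values of a quotient of two norms. One must then show that these values are critical, and one asks how they depend on the norms and how fast they grow. We recall the cases that lead to the problem considered here.

\subsubsection{$p$-Laplacian}
For $\|\nabla u\|_p/\|u\|_p$ on a bounded domain $\Omega\subset\R^n$, the $m$-th minimax value has order $m^{1/n}$ \cite{Fr,GP}. Its dependence on $p$ was studied by Lindqvist \cite{Li} for $m=1$, and through $\Gamma$-convergence for general $m$ in \cite{CD,DM14,DM15}.

\subsubsection{$p(x)$-Laplacian and Orlicz spaces}
Franzina and Lindqvist \cite{FL} obtained a homogeneous problem for variable exponents by taking a quotient of Luxemburg norms. Stability and growth of its eigenvalues are treated in \cite{CSpx} and \cite{PS}. For Orlicz spaces, see \cite{FSV}.

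\subsubsection{Double phases}
Colasuonno and Squassina \cite{CS} studied the corresponding problem for Zhikov's integrand $\cH(x,t):=t^p+a(x)t^q$. Set
\[
\varrho_\cH(f):=\int_\Omega\cH(x,|f|)\,dx,\qquad
\|f\|_\cH:=\inf\{\gamma>0:\varrho_\cH(f/\gamma)\le1\}.
\]
Let $L^\cH$ be the space of measurable $f$ with $\varrho_\cH(f)<\infty$, and let $X:=W^{1,\cH}_0(\Omega)$ be the closure of $C_0^\infty(\Omega)$ for the norm $\|u\|_\cH+\|\nabla u\|_\cH$. Put
\[
\cM:=\{u\in X:\|u\|_\cH=1\},\qquad
A(x,\xi):=p|\xi|^{p-2}\xi+qa(x)|\xi|^{q-2}\xi,
\]
where $\xi$ is a scalar or a vector. We call $u\in\cM$ an \emph{eigenfunction}, with \emph{eigenvalue} $\lambda=\|\nabla u\|_\cH$, if
\begin{equation}\label{EL}
-\operatorname{div}A(x,\nabla u/\lambda)=\lambda S(u)A(x,u),\qquad
S(u):=\frac{\int_\Omega A(x,\nabla u/\lambda)\cdot(\nabla u/\lambda)\,dx}{\int_\Omega A(x,u)\,u\,dx},
\end{equation}
weakly, with test functions in $X$.

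\subsection{Main results}
Our purpose is to simplify the proofs of Theorems 1.1--1.4 of \cite{CS}, which we restate with the same numbering. Throughout, $\Omega$ is a bounded Lipschitz domain and
\begin{equation}\label{hyp}
1<p<n,\qquad p\le q<p^*:=\frac{np}{n-p},\qquad 0\le a\in L^\infty(\Omega).
\end{equation}
This includes the setting of \cite{CS}, where $1<p<q<n$, $q/p<1+1/n$ and $a$ is Lipschitz. Polarization and the index $i$ are recalled in Section~\ref{sec2}.

\begin{theorem}[The first eigenpair]\label{T1}
The number $\lambda^1_\cH:=\inf_{u\in\cM}\|\nabla u\|_\cH$ is positive. It is attained by an eigenfunction $u\in\cM\cap L^\infty(\Omega)$ which has a positive essential infimum on each compact subset of $\Omega$. Moreover:
\begin{itemize}
\item[(a)] If open sets $\Omega_h$ increase to $\Omega$, then $\lambda^1_\cH(\Omega_h)\to\lambda^1_\cH(\Omega)$.
\item[(b)] If $a\equiv1$ and $\Omega^*$ is a ball with $|\Omega^*|=|\Omega|$, then $\lambda^1_\cH(\Omega^*)\le\lambda^1_\cH(\Omega)$, with equality only if $\Omega$ is a ball.
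\item[(c)] If $a\equiv1$ and $\Omega$ equals its polarization $\Omega^H$ or its reflection $\Omega_H$ for a closed half-space $H$, then some nonnegative first eigenfunction $v$ satisfies $v=v^H$.
\end{itemize}
\end{theorem}

\noindent
In \cite{CS}, compactness comes from Fan's embedding theorem \cite{Fan}, positivity from a modification of the weak Harnack inequality of \cite{BCM}, and (c) from a symmetric Ekeland principle. It is known that Rellich's theorem suffices for compactness \cite{CGHW}. We obtain both boundedness and positivity from one lemma of Ladyzhenskaya and Ural'tseva \cite[Ch.~2, Lemma 5.1]{LU}, whose short proof is included. Its use for boundedness follows \cite{Li}. Our treatment of the zero set is a variant of the classical logarithmic argument, see e.g.\ \cite{BP}. For (c) it is enough to polarize a minimizer once.

\begin{theorem}[Nonlinear spectrum]\label{T2}
Let $\cW^m_\cH$ be the family of compact symmetric sets $E\subset\cM$ with $i(E)\ge m$. The numbers
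\[
\lambda^m_\cH:=\inf_{E\in\cW^m_\cH}\max_{u\in E}\|\nabla u\|_\cH,\qquad m\ge1,
\]
are eigenvalues, and they form a non-decreasing sequence tending to infinity.
\end{theorem}

\noindent
We replace the Palais--Smale condition and deformation theory on a $C^1$ manifold with one step of inverse iteration. The idea of basing minimax theory on a map that lowers the Rayleigh quotient goes back to Coffman's work on integral equations \cite{Co69,Co71}. For inverse iteration in Banach spaces, and the monotonicity in Lemma~\ref{iter}, see also \cite{Er,HL}.

\begin{theorem}[Stability]\label{T3}
Let $(p_h,q_h)\to(p,q)$, with $p\le p_h\le q_h$ and $q\le q_h$, and put $\cH_h(x,t):=t^{p_h}+a(x)t^{q_h}$. Then $\lambda^m_{\cH_h}\to\lambda^m_\cH$ for each $m\ge1$.
\end{theorem}

\noindent
The proof in \cite{CS} establishes $\Gamma$-convergence in $L^1$ and then invokes the abstract results of \cite{DM14}. We compare the admissible sets directly. From the approach of \cite{CD,DM14} we keep only the standard device of approximating a compact set in finite dimensions.

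\begin{theorem}[Weyl law]\label{T4}
Put $w:=1+\|a\|_\infty+|\Omega|$, $\sigma:=n(1/p-1/q)\in[0,1)$ and $N(\lambda):=\sharp\{m:\lambda^m_\cH<\lambda\}$. For all large $\lambda$,
\[
C_1|\Omega|(\lambda/w)^{n/(1+\sigma)}\le N(\lambda)\le C_2|\Omega|(w\lambda)^{n/(1-\sigma)},
\]
where $C_1,C_2>0$ depend only on $n,p,q$. Consequently, for all large $m$,
\[
D_1m^{(1-\sigma)/n}\le\lambda^m_\cH\le D_2m^{(1+\sigma)/n},
\]
where $D_1,D_2>0$ depend only on $n,p,q,\|a\|_\infty,|\Omega|$.
\end{theorem}

\noindent
The argument of \cite{CS}, modelled on \cite{PS}, involves auxiliary Neumann problems and three topological indices. Ours uses disjoint bump functions and averages over cubes, as in the classical estimates for widths of Sobolev embeddings (cf.\ \cite{BiS}), and works for every index. Under the hypotheses of \cite{CS}, one more estimate removes $\sigma$ and $w$ from the bounds (Proposition~\ref{sharp}).

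\subsection{Plan of the paper}
Section~\ref{sec2} collects what we need about the norm, the index and rearrangements. Theorems~\ref{T1}--\ref{T4} are proved in Sections~\ref{sec3}--\ref{sec6}, in that order. Apart from textbook facts on Banach and Sobolev spaces, we quote only the classical Proposition~\ref{rearr}, which enters parts (b) and (c) of Theorem~\ref{T1}.

\section{Preliminary results}\label{sec2}

\subsection{The double phase norm}
Functions in $L^\cH$ may be scalar or vector valued.

\begin{lemma}\label{norm}
The following properties hold.
\begin{itemize}
\item[(i)] $\|f\|_\cH$ lies between $1$ and $\varrho_\cH(f)$, and it equals $1$ if and only if $\varrho_\cH(f)=1$.
\item[(ii)] $\|f\|_p\le\|f\|_\cH\le w\|f\|_q$.
\item[(iii)] $L^\cH$ is a reflexive, strictly convex Banach space. If $f_j\rightharpoonup f$ and $\|f_j\|_\cH=\|f\|_\cH=1$, then $f_j\to f$.
\item[(iv)] The norm is $C^1$ away from $0$. With $\hat f:=f/\|f\|_\cH$, its derivative at $f$ is
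\[
g\mapsto\int_\Omega A(x,\hat f)\cdot g\,dx\Big/\int_\Omega A(x,\hat f)\cdot\hat f\,dx.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\alpha(f):=\|f\|_p^p$ and $\beta(f):=\|a^{1/q}f\|_q^q$. For $f\ne0$, the norm of $f$ is the unique positive root $\gamma$ of
\begin{equation}\label{root}
\gamma^{-p}\alpha(f)+\gamma^{-q}\beta(f)=1.
\end{equation}
This gives (i) and the first inequality in (ii). If $\|f\|_q=1$, then $t^p\le1+t^q$ yields $\varrho_\cH(f)\le w$, so the second follows from (i).

By \eqref{root}, $\|f\|_\cH$ lies between $\max\{\|f\|_p,\|a^{1/q}f\|_q\}$ and twice this number. Thus $f\mapsto(f,a^{1/q}f)$ is an isomorphism onto a closed subspace of $L^p\times L^q$, and $L^\cH$ is reflexive. Its unit ball is strictly convex because $\varrho_\cH$ is. For $f_j$ as in (iii), the functionals $\alpha,\beta$ are weakly lower semicontinuous and their sum is $1$ at $f_j$ and at $f$. Hence $\alpha(f_j)\to\alpha(f)$ and $\beta(f_j)\to\beta(f)$, and uniform convexity of $L^p$ and $L^q$ gives $f_j\to f$.

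Finally, $\alpha$ and $\beta$ are $C^1$, since $\|\cdot\|_s^s$ is $C^1$ on $L^s$ for $1<s<\infty$. The implicit function theorem applied to \eqref{root} gives (iv).
\end{proof}

\noindent
We write
\[
K(u):=\|\nabla u\|_\cH,\qquad k(u):=\|u\|_\cH,\qquad R(u):=K(u)/k(u).
\]
For $q\le s<p^*$, Lemma~\ref{norm}(ii) and the Sobolev and Rellich theorems give
\begin{equation}\label{emb}
W^{1,q}_0(\Omega)\hookrightarrow X\hookrightarrow W^{1,p}_0(\Omega)\hookrightarrow\hookrightarrow L^s(\Omega)\hookrightarrow L^\cH,
\end{equation}
the third embedding being compact. In particular $k(u)\le C\|\nabla u\|_p\le CK(u)$, so $\lambda^1_\cH>0$. From now on $K$ is the norm of $X$. Through the isometry $u\mapsto\nabla u$, the space $X$ inherits the properties in Lemma~\ref{norm}(iii). By compactness, $\cM$ is sequentially weakly closed in $X$.

If $u\in X$ and $t\ge0$, then $(u-t)_+\in X$. Indeed, if $\varphi_j\in C_0^\infty(\Omega)$ converge to $u$, the functions $(\varphi_j-t)_+\in W_0^{1,q}(\Omega)$ are bounded in the reflexive space $X$ and converge to $(u-t)_+$ in $L^p$. In particular $|u|\in X$.

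\subsection{The index}
An \emph{index} assigns a positive integer $i(E)$ to each nonempty compact symmetric subset $E\not\ni0$ of a normed space, so that:
\begin{itemize}
\item $i(E)\le i(F)$ if $E\subset F$;
\item $i(E)\le i(\pi(E))$ if $\pi$ is odd, continuous and nowhere zero on $E$;
\item the unit sphere of a normed space of finite dimension $d\ge1$ has index $d$.
\end{itemize}
These properties follow from axioms $(i_1)$--$(i_4)$ of \cite{CS}. They hold for the Krasnosel'ski\u{\i} genus and for the $\mathbb Z_2$-cohomological index. We fix any index. Taking $E=\{\pm u\}$ shows that the two definitions of $\lambda^1_\cH$ agree.

\begin{lemma}\label{index}
Let $m\ge1$.
\begin{itemize}
\item[(i)] If $i(E)\ge m$ and $\pi:E\to X\setminus\{0\}$ is odd and continuous, then $\lambda^m_\cH\le R(\pi(u))$ for some $u\in E$.
\item[(ii)] If $V\subset X$ is a subspace of dimension $m$, then $\lambda^m_\cH\le\max_{V\setminus\{0\}}R<\infty$.
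\item[(iii)] If $Z$ is the kernel of a bounded linear map $\ell:X\to\R^m$, then $\lambda^{m+1}_\cH\ge\inf_{Z\setminus\{0\}}R$.
\end{itemize}
\end{lemma}

\begin{proof}
The image of $E$ under $u\mapsto\pi(u)/k(\pi(u))$ belongs to $\cW^m_\cH$, which proves (i). For (ii), apply (i) to the unit sphere of $V$. For (iii), every $E\in\cW^{m+1}_\cH$ meets $Z$: otherwise $\ell/|\ell|$ would map $E$ into the unit sphere of $\R^m$, forcing $i(E)\le m$.
\end{proof}

\subsection{Rearrangements}
Functions on $\Omega$ are extended by zero. For $u\ge0$, let $u^*$ be the symmetric decreasing rearrangement, and take $\Omega^*$ centred at the origin. Given a closed half-space $H$, let $x_H$ be the mirror image of $x$ in $\partial H$. The \emph{polarization} $u^H(x)$ equals $\max\{u(x),u(x_H)\}$ for $x\in H$ and $\min\{u(x),u(x_H)\}$ otherwise. The set $\Omega^H$ is defined by $\chi_{\Omega^H}=(\chi_\Omega)^H$. Clearly $(u^H)^H=u^H$, and $\Omega=\Omega_H$ implies $\Omega=\Omega^H$.

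\begin{proposition}\label{rearr}
Let $1<s<\infty$ and $0\le u\in W^{1,s}_0(\Omega)$.
\begin{itemize}
\item[(i)] {\rm(\cite{BZ}; see also \cite[\S\S1--2]{BF})} We have $u^*\in W^{1,s}_0(\Omega^*)$, $\|u^*\|_s=\|u\|_s$ and $\|\nabla u^*\|_s\le\|\nabla u\|_s$. If equality holds in the last relation, then $\{u>t\}$ is a ball up to a null set for a.e.\ $t\in(0,\esssup u)$.
\item[(ii)] {\rm(\cite[\S5]{BrS})} If $\Omega=\Omega^H$, then $u^H\in W^{1,s}_0(\Omega)$, $\|u^H\|_s=\|u\|_s$ and $\|\nabla u^H\|_s=\|\nabla u\|_s$.
\end{itemize}
\end{proposition}

\section{The eigenvalue problem}\label{sec3}

\subsection{The Euler--Lagrange equation}
By Lemma~\ref{norm}(iv), for $u\in\cM$ and $\lambda=K(u)$, equation \eqref{EL} is exactly
\begin{equation}\label{crit}
K'(u)=K(u)\,k'(u)\quad\text{in }X^*.
\end{equation}
Every minimizer of $K$ on $\cM$ satisfies \eqref{crit}, because the nonnegative function $K-\lambda^1_\cH k$ vanishes there.

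\subsection{Upper and lower bounds for eigenfunctions}

\begin{lemma}[cf.\ \cite{LU}]\label{level}
Let $f\in L^1(\Omega)$ and $y(t):=\|(f-t)_+\|_1$. Suppose that, for some $C,\delta,t_0>0$,
\[
y(t)\le Ct\,|\{f>t\}|^{1+\delta}\quad\text{for all }t\ge t_0.
\]
Then $f\le\big(t_0^\theta+C^{1-\theta}y(t_0)^\theta\big)^{1/\theta}$ a.e., where $\theta:=\delta/(1+\delta)$.
\end{lemma}

\begin{proof}
The function $y$ is Lipschitz, and $y'(t)=-|\{f>t\}|$ a.e. For $t_0<t<\esssup f$ we have $y(t)>0$, and the hypothesis reads $(t^\theta)'\le-C^{1-\theta}(y^\theta)'$. Integrating gives $t^\theta-t_0^\theta\le C^{1-\theta}y(t_0)^\theta$.
\end{proof}

\begin{proposition}[Boundedness]\label{bounded}
Every eigenfunction $u$ belongs to $L^\infty(\Omega)$.
\end{proposition}

\begin{proof}
For $t\ge1$ put $v:=(u-t)_+$ and $U:=\{u>t\}$. Constants may depend on $u$, but not on $t$. Test \eqref{EL} with $v$ and discard the $q$-term on the left. Since $u\ge1$ on $U$ and $u\in L^q(\Omega)$,
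\[
\|\nabla v\|_p^p\le C\int_Uu^q\,dx\le C\|u\|_q^{q-p}\,\|u\|_{L^q(U)}^p .
\]
With $\delta:=1/q-1/p^*>0$, the H\"older and Sobolev inequalities give
\[
\|v\|_q\le C|U|^\delta\|\nabla v\|_p\le C|U|^\delta\big(\|v\|_q+t|U|^{1/q}\big).
\]
For large $t$ we have $C|U|^\delta\le1/2$, and therefore $\|v\|_1\le|U|^{1-1/q}\|v\|_q\le Ct|U|^{1+\delta}$. By Lemma~\ref{level}, $u$ is bounded above. The same argument applies to $-u$.
\end{proof}

\begin{proposition}[Positivity]\label{positive}
Let $0\le z\in X\setminus\{0\}$ satisfy $\int_\Omega A(x,\nabla z)\cdot\nabla\varphi\,dx\ge0$ whenever $0\le\varphi\in X$. Then $z$ has a positive essential infimum on each compact set $D\subset\Omega$.
\end{proposition}

\begin{proof}
Fix $0\le\psi\in C_0^\infty(\Omega)$. For $0<\eps<1$ and $t\ge0$ put
\[
f_\eps:=\psi-z/\eps,\qquad U:=\{f_\eps>t\},\qquad\varphi:=\eps(f_\eps-t)_+\in X.
\]
By convexity and the hypothesis, $\varrho_\cH(\nabla z)\le\varrho_\cH(\nabla z+\nabla\varphi)$. Now $\nabla z+\nabla\varphi$ equals $\eps\nabla\psi$ a.e.\ in $U$ and $\nabla z$ a.e.\ outside $U$. Since $\eps^q\le\eps^p$, it follows that
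\[
\int_U|\nabla z|^p\,dx\le\int_U\cH(x,\eps|\nabla\psi|)\,dx\le C\eps^p|U|.
\]
Hence, with $C$ independent of $\eps$ and $t$,
\begin{equation}\label{key}
\|\nabla(f_\eps-t)_+\|_p^p\le C\,|\{f_\eps>t\}|.
\end{equation}

First take $t=0$. The functions $(f_\eps)_+$ are bounded in $W^{1,p}_0(\Omega)$ and decrease to $\psi\chi_{\{z=0\}}$ as $\eps\searrow0$, so this limit belongs to $W^{1,p}_0(\Omega)$. As $\psi$ is arbitrary, $\chi_{\{z=0\}}\in W^{1,p}_{\rm loc}(\Omega)$. A Sobolev function with only two values has zero gradient. Since $\Omega$ is connected and $z\ne0$, we conclude that $z>0$ a.e. In particular $\|(f_\eps)_+\|_1\to0$.

Now choose $\psi=3$ on $D$. By \eqref{key} and the H\"older and Sobolev inequalities,
\[
\|(f_\eps-t)_+\|_1\le C|U|^{1-1/p^*+1/p}=C\,|\{f_\eps>t\}|^{1+1/n}.
\]
Lemma~\ref{level} with $t_0=1$ gives $f_\eps\le2$ a.e.\ for small $\eps$. Thus $z\ge\eps$ a.e.\ in $D$.
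\end{proof}

\subsection{On the first eigenvalue}

\begin{proof}[$\bullet$ Proof of Theorem~\ref{T1}]
We already know that $\lambda:=\lambda^1_\cH>0$. Since $X$ is reflexive and $\cM$ is sequentially weakly closed, $K$ has a minimizer $u$ on $\cM$. Replacing $u$ with $|u|$, we may assume $u\ge0$. It satisfies \eqref{crit}, hence \eqref{EL}, and it is bounded by Proposition~\ref{bounded}. The right-hand side of \eqref{EL} is nonnegative, so Proposition~\ref{positive} applies to $z=u/\lambda$.

(a) By density, $\lambda^1_\cH(\Omega_h)$ is the infimum of $R$ on $C_0^\infty(\Omega_h)\setminus\{0\}$. These sets increase to $C_0^\infty(\Omega)\setminus\{0\}$.

(b) For $a\equiv1$ we have $X=W^{1,q}_0(\Omega)$. Proposition~\ref{rearr}(i), with $s=p$ and $s=q$, gives $\varrho_\cH(u^*)=1$ and
\[
\varrho_\cH(\nabla u^*/\lambda)\le\varrho_\cH(\nabla u/\lambda)=1.
\]
Hence $\lambda^1_\cH(\Omega^*)\le\|\nabla u^*\|_\cH\le\lambda$. If $\lambda^1_\cH(\Omega^*)=\lambda$, the two modulars agree, which forces $\|\nabla u^*\|_p=\|\nabla u\|_p$. So, for some $t_j\searrow0$, the sets $\{u>t_j\}$ coincide a.e.\ with open balls. These balls increase and have bounded volume, so their union is an open ball $B$. Since $u>0$ a.e.\ in $\Omega$, the open sets $\Omega$ and $B$ coincide a.e., and therefore $\overline\Omega=\overline B$. A Lipschitz domain is the interior of its closure, so $\Omega=B$.

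(c) By Proposition~\ref{rearr}(ii), with $s=p$ and $s=q$, the function $v:=u^H$ is again a minimizer of $K$ on $\cM$. It satisfies $v^H=v$.
\end{proof}

\section{Variational eigenvalues}\label{sec4}

\noindent
Let $u\in\cM$. Since $k$ is a norm,
\[
\langle k'(u),u\rangle=1,\qquad\langle k'(u),v\rangle\le k(v),\qquad k'(-u)=-k'(u).
\]
As $X$ is reflexive and strictly convex, $k'(u)$ attains its maximum over the ball $\{K\le1\}$ at a unique point $Ju$, and $K(Ju)=1$. We define the odd map
\[
T:\cM\to\cM,\qquad Tu:=Ju/k(Ju).
\]

\begin{lemma}[Inverse iteration]\label{iter}
Let $u,u_j\in\cM$.
\begin{itemize}
\item[(i)] $K(Tu)\le K(u)$, and equality implies that $u$ is an eigenfunction.
\item[(ii)] If $u_j\rightharpoonup u$ in $X$, then $Tu_j\to Tu$ in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have
\[
\frac1{K(u)}=\Big\langle k'(u),\frac u{K(u)}\Big\rangle\le\langle k'(u),Ju\rangle\le k(Ju)=\frac1{K(Tu)}.
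\]
In case of equality, the maximum of $k'(u)$ on $\{K\le1\}$ is $1/K(u)$. Then the function $v\mapsto K(v)-K(u)\langle k'(u),v\rangle$ is nonnegative on $X$ and vanishes at $u$. Differentiating at $u$ gives \eqref{crit}.

(ii) By \eqref{emb}, $u_j\to u$ in $L^\cH$, so $k'(u_j)\to k'(u)$ in $X^*$. Let $v$ be the weak limit of a subsequence of $(Ju_j)$. Then $K(v)\le1$, and passing to the limit in $\langle k'(u_j),Ju_j\rangle\ge\langle k'(u_j),Ju\rangle$ shows that $v=Ju$. Thus $Ju_j\rightharpoonup Ju$. All these vectors have norm $1$, so the convergence is strong by Lemma~\ref{norm}(iii). Hence $Tu_j\to Tu$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem~\ref{T2}]
Put $\lambda:=\lambda^m_\cH$, which is finite by Lemma~\ref{index}(ii). Choose $E_j\in\cW^m_\cH$ with $\max_{E_j}K\le\lambda+1/j$. Lemma~\ref{index}(i), with $\pi=T$, provides $u_j\in E_j$ such that $K(Tu_j)\ge\lambda$. Along a subsequence, $u_j\rightharpoonup u\in\cM$. By Lemma~\ref{iter},
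\[
\lambda\le K(Tu)\le K(u)\le\liminf_{j\to\infty}K(u_j)\le\lambda,
\]
so $u$ is an eigenfunction with eigenvalue $\lambda$. The sequence $(\lambda^m_\cH)$ is non-decreasing because $\cW^{m+1}_\cH\subset\cW^m_\cH$. It diverges by the second inequality in \eqref{bounds} below, whose proof uses only Section~\ref{sec2}.
\end{proof}

\section{Stability of variational eigenvalues}\label{sec5}

\noindent
We write $X_h,K_h,k_h,R_h$ for the objects associated with $\cH_h$. Fix $s\in(q,p^*)$. After discarding finitely many $h$, we may assume that $(p_h,q_h)$ satisfies \eqref{hyp} and that $\sup_hq_h<s$. Then
\[
\eps_h:=\sup_{t\ge0}\frac{|t^{p_h}-t^p|+\|a\|_\infty|t^{q_h}-t^q|}{1+t^s}\longrightarrow0,
\]
because the quotient tends to $0$ locally uniformly in $t$ and is small for large $t$, uniformly in $h$.

\begin{lemma}\label{compare}
The following properties hold.
\begin{itemize}
\item[(i)] $\|f\|_\cH\le(1+2|\Omega|\eps_h)\|f\|_{\cH_h}$. In particular $X_h\hookrightarrow X$.
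\item[(ii)] Let $(f_h)$ be bounded in $L^s$. If one of the sequences $\|f_h\|_\cH$, $\|f_h\|_{\cH_h}$ is identically $1$, then the other tends to $1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\cH\le\cH_h$ for $t\ge1$ and $\cH\le\cH_h+2\eps_h$ for $t\le1$. Together with the definition of $\eps_h$, this gives
\[
\varrho_\cH(f)\le\varrho_{\cH_h}(f)+2|\Omega|\eps_h,\qquad
|\varrho_\cH(f)-\varrho_{\cH_h}(f)|\le\eps_h\big(|\Omega|+\|f\|_s^s\big).
\]
Both claims follow from Lemma~\ref{norm}(i), after normalizing $\|f\|_{\cH_h}=1$ in the first.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem~\ref{T3}]
\emph{Step 1: upper limit.} Fix $E\in\cW^m_\cH$ and $0<\delta<\lambda^1_\cH$. By compactness and density, every point of $E$ is within distance $\delta$ in $X$ of a fixed finite-dimensional space $V\subset C_0^\infty(\Omega)$. Let $Pu$ be the point of $V$ nearest to $u$. It is unique by strict convexity, so $P$ is odd and, since $\dim V<\infty$, continuous. For $u\in E$,
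\[
K(Pu)\le K(u)+\delta,\qquad k(Pu)\ge1-\delta/\lambda^1_\cH>0.
\]
All norms on $V$ are equivalent. Thus $P:E\to X_h\setminus\{0\}$ is continuous, and Lemma~\ref{index}(i) gives $v_h\in P(E)$ with $\lambda^m_{\cH_h}\le R_h(v_h)$. For the same reason, $v_h/k(v_h)$ and $\nabla v_h/K(v_h)$ are bounded in $L^s$. By Lemma~\ref{compare}(ii), $R_h(v_h)/R(v_h)\to1$. Therefore
\[
\limsup_{h\to\infty}\lambda^m_{\cH_h}\le\frac{\max_EK+\delta}{1-\delta/\lambda^1_\cH}.
\]
Letting $\delta\to0$ and taking the infimum over $E$, we obtain $\limsup_h\lambda^m_{\cH_h}\le\lambda^m_\cH$.

\emph{Step 2: lower limit.} Choose $E_h\in\cW^m_{\cH_h}$ with $\max_{E_h}K_h\le\lambda^m_{\cH_h}+1/h$. Applying Lemma~\ref{index}(i) to the inclusion $X_h\hookrightarrow X$, we find $u_h\in E_h$ with
\[
\lambda^m_\cH\,k(u_h)\le K(u_h)\le(1+2|\Omega|\eps_h)\big(\lambda^m_{\cH_h}+1/h\big).
\]
By Step 1, $(u_h)$ is bounded in $X$, hence in $L^s$. Since $k_h(u_h)=1$, Lemma~\ref{compare}(ii) gives $k(u_h)\to1$. Thus $\lambda^m_\cH\le\liminf_h\lambda^m_{\cH_h}$.
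\end{proof}

\section{A Weyl-type law}\label{sec6}

\noindent
For $r>0$ consider the cubes $Q=r(j+(0,1)^n)$, $j\in\mathbb Z^n$. Let $m_r$ be the number of those contained in $\Omega$, and $M_r$ the number of those that meet $\Omega$. Since $|\partial\Omega|=0$,
\begin{equation}\label{cubes}
r^nm_r\to|\Omega|,\qquad r^nM_r\to|\Omega|\qquad\text{as }r\to0.
\end{equation}
Fix a nonzero $\phi\in C_0^\infty((0,1)^n)$, and let $V_r$ be the $m_r$-dimensional span of the copies $\phi(x/r-j)$ belonging to the cubes contained in $\Omega$. Let $Z_r$ consist of the $u\in X$ with $\int_Qu\,dx=0$ for each of the $M_r$ cubes that meet $\Omega$.

\begin{lemma}\label{cubelemma}
There is $c=c(n,p,q)$ such that
\[
\|\nabla u\|_q\le c\,r^{-1-\sigma}\|u\|_p\quad\text{on }V_r,\qquad
\|u\|_q\le c\,r^{1-\sigma}\|\nabla u\|_p\quad\text{on }Z_r.
\]
\end{lemma}

\begin{proof}
On a single cube the first inequality follows by scaling, and the second is the scaled Sobolev--Poincar\'e inequality for functions of mean zero. To sum over the cubes, use $(\sum b_Q^q)^{1/q}\le(\sum b_Q^p)^{1/p}$ for $b_Q\ge0$.
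\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem~\ref{T4}]
For small $r$, Lemmas~\ref{index}, \ref{norm}(ii) and \ref{cubelemma} give
\begin{equation}\label{bounds}
\lambda^{m_r}_\cH\le\max_{V_r\setminus\{0\}}R\le cw\,r^{-1-\sigma},\qquad
\lambda^{M_r+1}_\cH\ge\inf_{Z_r\setminus\{0\}}R\ge\frac{r^{\sigma-1}}{cw}.
\end{equation}
Let $\lambda$ be large. For $r=(2cw/\lambda)^{1/(1+\sigma)}$, the first bound and \eqref{cubes} yield
\[
N(\lambda)\ge m_r\ge\tfrac12|\Omega|\big(\lambda/(2cw)\big)^{n/(1+\sigma)}.
\]
For $r=(cw\lambda)^{-1/(1-\sigma)}$, the second bound and \eqref{cubes} yield
\[
N(\lambda)\le M_r\le2|\Omega|(cw\lambda)^{n/(1-\sigma)}.
\]
In particular $\lambda^m_\cH\to\infty$. The estimates for $\lambda^m_\cH$ follow from $N(\lambda^m_\cH)<m\le N(2\lambda^m_\cH)$.
\end{proof}

\noindent
This completes the proof of the four theorems. The same two subspaces also give the following improvement.

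\begin{proposition}[Exact order]\label{sharp}
Suppose in addition that $a$ is Lipschitz and $q/p<1+1/n$. Then
\[
C_1|\Omega|\lambda^n\le N(\lambda)\le C_2|\Omega|\lambda^n
\]
for all large $\lambda$, with $C_1,C_2>0$ depending only on $n,p,q$. Hence $\lambda^m_\cH$ has exact order $m^{1/n}$.
\end{proposition}

\begin{proof}
Now $q\sigma=n(q/p-1)<1$. For a cube $Q$ meeting $\Omega$ put $a_Q:=\inf_{Q\cap\Omega}a$. Then $a_Q\le a\le a_Q+Lr$ on $Q\cap\Omega$, with $L$ independent of $Q$ and $r$. Let
\[
(f,g):=(r\nabla u,u)\ \text{ with }u\in V_r,\qquad\text{or}\qquad(f,g):=(u/r,\nabla u)\ \text{ with }u\in Z_r,
\]
normalized by $\|g\|_\cH=1$. Scaling in the first case, and Poincar\'e's inequality in the second, give $\int_Q|f|^s\,dx\le C\int_Q|g|^s\,dx$ with $C=C(n,p,q)$. This holds for $s=p$, and for $s=q$ whenever $a_Q>0$, since then $g\in L^q(Q)$. Moreover $\|f\|_q\le cr^{-\sigma}$ by Lemma~\ref{cubelemma}. Summing over the cubes, we get for small $r$
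\[
\varrho_\cH(f)\le C\varrho_\cH(g)+Lr\|f\|_q^q\le C+Lc^qr^{1-q\sigma}\le C+1.
\]
Hence $\|f\|_\cH\le C+1$. So \eqref{bounds} holds with $0$ in place of $\sigma$ and $C+1$ in place of $cw$, and we conclude as before.
\end{proof}

\end{document}
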